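\documentclass[envcountsame,oribibl,letterpaper]{llncs}
\usepackage{amssymb,amsmath}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{obs}[theorem]{Observation}{\itshape}{\normalfont}
\newcommand{\hn}{\mathrm{hn}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Approximating the hull number of a partial cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $\eps>0$, it is NP-hard to approximate the hull number of a partial cube of isometric dimension $d$ within $(1-\eps)\ln d$. This strengthens the NP-completeness theorem of Albenque and Knauer, and it is optimal because the greedy algorithm has ratio $\ln d+O(1)$.

In terms of the number $n$ of vertices, the best ratio is $\Theta(\log n)$ unless P${}={}$NP, but the threshold is not $\ln n$. We achieve $(3/4+\eps)\ln n$ in polynomial time, and we exclude $(1/3-\eps)\ln n$ unless NP${}\subseteq{}$BPP.

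The hardness proofs complete certain set systems to partial cubes of polynomial size. We also show that such a completion does not exist in general, which answers a question of Knauer and Nisse.
\end{abstract}

\section{Introduction}
This paper asks how well the hull number of a partial cube can be approximated in polynomial time. We determine the best ratio asymptotically as a function of the dimension, and up to a constant factor as a function of the number of vertices.

A \emph{partial cube} is an isometric subgraph $G$ of a hypercube $Q^d$, that is, a subgraph whose distances are those of $Q^d$. The least possible $d$ is its \emph{isometric dimension}. A set of vertices is \emph{convex} if it contains every shortest path between two of its members. A \emph{hull set} is a set of vertices contained in no convex set other than $V(G)$. The \emph{hull number} $\hn(G)$, due to Everett and Seidman~\cite{ES}, is the minimum size of a hull set.

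Computing the hull number is NP-hard in general graphs~\cite{DGKPS}, in bipartite graphs~\cite{ACG} and in chordal graphs~\cite{BDPR}. In general graphs it is APX-hard~\cite{CDS}. Albenque and Knauer~\cite{AK} proved NP-completeness for partial cubes, where they identified the problem as a hitting set problem. Knauer and Nisse~\cite{KN} obtained logarithmic inapproximability for minimum generating sets of abstract closure operators, and asked whether results of this kind hold for the hull number. They proposed to embed an arbitrary instance in a small partial cube. As a first step they asked whether every $X\subseteq V(Q^d)$ lies in an isometric subgraph of size polynomial in $|X|+d$. We know of no superconstant inapproximability bound stated for partial cubes.

Our reductions follow the scheme for set cover developed by Lund and Yannakakis, Feige, and Moshkovitz~\cite{LY,Fe,Mo}, and they start from a theorem of Dinur and Steurer~\cite{DS}. The closest earlier work is by Kumar, Arya and Ramesh~\cite{KAR}. They proved logarithmic hardness of set cover when any two sets share at most one element, by a randomized quasi-polynomial reduction, and they pointed out the difficulty of derandomizing it. Such systems can be completed to small partial cubes by taking intervals in each set, as Alon, Moran and Yehudayoff~\cite{AMY} did for projective planes. This combination gives neither NP-hardness nor the optimal constant.

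\medskip
The paper is organized as follows. Section~\ref{sec:hit} recalls the hitting set formulation and answers the question of Knauer and Nisse in the negative. A reduction along their lines must therefore produce special set systems. Section~\ref{sec:anti} describes two kinds of set systems that do have small completions.

Section~\ref{sec:hard} contains the main result, Theorem~\ref{thm:main}: approximation within $(1-\eps)\ln d$ is NP-hard. It follows that approximation within $c\ln n$ is NP-hard for some $c>0$.

In Section~\ref{sec:n} we show that, unless P${}={}$NP, one cannot replace $d$ by $n$ in Theorem~\ref{thm:main}. Unless NP${}\subseteq{}$BPP, the best constant in front of $\ln n$ lies between $1/3$ and $3/4$. We do not determine it, and it is among the open questions of Section~\ref{sec:con}.

\section{Hull sets and hitting sets}\label{sec:hit}
We write $[k]=\{1,\dots,k\}$, and $\log$ is to base $2$. Let $G\subseteq Q^d$ be a partial cube with at least one edge, on which no coordinate is constant. Then $d$ is its isometric dimension. The edges that change a given coordinate form a \emph{cut}, and the two values of this coordinate define the \emph{sides} of the cut. A shortest path changes exactly the coordinates in which its ends differ, each of them once.

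\begin{lemma}[\cite{AK}]\label{lem:hit}
The hull sets of a partial cube are the vertex sets that meet both sides of every cut.
\end{lemma}

Take any vertex, and hit the $d$ sides that do not contain it greedily. The classical analysis~\cite{Lo} gives:

\begin{obs}\label{obs:greedy}
The hull number of a partial cube can be approximated within $\ln d+2$ in polynomial time.
\end{obs}

Conversely, the members of a set system on $d$ elements are vertices of $Q^d$. Extending them to a partial cube can be expensive.

\begin{proposition}\label{prop:KN}
For $d=2^k$ there is a set $X$ of $2d$ vertices of $Q^d$ such that every isometric subgraph containing $X$ has at least $d^{(1/8-o(1))\log d}$ vertices.
\end{proposition}
\begin{proof}
Index the coordinates by $\mathbb{F}_2^k$, let $X$ consist of the affine functions, and let $G$ be an isometric subgraph containing $X$. Fix a vertex $u$ of $G$ and a power of two $r$ with $8\le r\le d/4$. We find $r/4$ vertices of $G$ at distance $r$ from $u$ and at mutual distance at least $r/2$.

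Suppose that $j\le r/4-1$ have been found, and that they differ from $u$ in the coordinate sets $A_1,\dots,A_j$. Let $\Delta$ be the set of coordinates in which a uniformly random $x\in X$ differs from $u$. The coordinates belong to $\Delta$ pairwise independently with probability $1/2$. By Chebyshev's inequality, each event $|\Delta\cap A_i|>3r/4$ has probability at most $4/r$, and $|\Delta|<d/4$ has probability at most $4/d$. Hence some $x$ avoids all these events. We add the vertex at distance $r$ from $u$ on a shortest path from $u$ to $x$.

If $b(r)$ is the minimum size of a ball of radius $r$ in $G$, it follows that $b(2r)\ge (r/4)\,b(r/8)$. Applying this for $r=d/4,d/64,\dots$ gives $\log|V(G)|\ge k^2/8-O(k)$.
\end{proof}

\section{Completing set systems to partial cubes}\label{sec:anti}
A \emph{conditional antimatroid}, see~\cite{BCDK}, is a family $\F$ of subsets of a finite set that contains $\emptyset$, is closed under intersection, and satisfies:
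\begin{itemize}
\item[(P)] if $A,B\in\F$ and $A\subsetneq B$, then $B\setminus\{x\}\in\F$ for some $x\in B\setminus A$.
\end{itemize}
It is a \emph{completion} of a family $\Sc$ if $\Sc\subseteq\F$ and every member of $\F$ is contained in a member of $\Sc$. Let $G_\F$ be the graph on $\F$ in which two sets are adjacent if they differ in one element.

\begin{lemma}\label{lem:cover}
Let $\Sc$ have union $U\neq\emptyset$, let $\tau$ be the minimum number of its members that cover $U$, and let $\F$ be a completion of $\Sc$. Then $G_\F$ is a partial cube of isometric dimension $|U|$, and $\tau\le\hn(G_\F)\le\tau+1$.
\end{lemma}
\begin{proof}
By (P) we can walk from $A$ down to $A\cap B$ and then up to $B$. So $G_\F$ is isometric in the cube on $U$, and no coordinate is constant. We apply Lemma~\ref{lem:hit}. A cover together with $\emptyset$ is a hull set. Conversely, a hull set covers $U$, and its members can be enlarged to members of $\Sc$.
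\end{proof}

The next lemma builds a completion from local ones. Interpolating between sets along a fixed order also appears in~\cite{AMY,RR}, but we use no result of these papers.

\begin{lemma}\label{lem:glue}
Let $\Sc$ be a nonempty family of subsets of $U=U_1\sqcup\dots\sqcup U_k$. Suppose that any two elements of different parts lie in at most $r$ common members of $\Sc$, where $r\ge1$. For each $i$, let $\F_i$ be a conditional antimatroid on $U_i$ with at most $M$ members that contains $S\cap U_i$ for all $S\in\Sc$.

Then $\Sc$ has a completion $\F$ with at most $(kM+1)^{r+1}$ members such that $A\cap U_i\in\F_i$ for all $A\in\F$ and all $i$. For fixed $r$ it is computable in polynomial time.
\end{lemma}
\begin{proof}
For a nonempty subset $A$ of a member of $\Sc$, let $\cl(A)$ be the intersection of all members containing $A$. Put $\cl(\emptyset)=\emptyset$ and $A_{<i}=A\cap(U_1\cup\dots\cup U_{i-1})$. Let $\F$ consist of the subsets $A$ of members of $\Sc$ such that
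\[
A\cap U_i\in\F_i\quad\text{and}\quad \cl(A_{<i})\cap U_i\subseteq A\qquad\text{for all }i.
\]
This family contains $\emptyset$ and $\Sc$. It is closed under intersection since $\cl$ is monotone.

To check (P), let $U_i$ be the first part on which $A\subsetneq B$ differ. Take the element $x$ given by (P) in $\F_i$ for $A\cap U_i\subsetneq B\cap U_i$. Then $B\setminus\{x\}$ satisfies the conditions before $i$ because $B$ does. It satisfies them at $i$ because it contains $A$ and $A_{<i}=B_{<i}$, and after $i$ by monotonicity.

Call $i$ a \emph{jump} of $A\in\F$ if $A\cap U_i\ne\cl(A_{<i})\cap U_i$. The jumps and the sets $A\cap U_i$ at the jumps determine $A$. Once $i$ has passed two jumps, $A_{<i}$ meets two parts, so at most $r$ members of $\Sc$ contain it. Each further jump decreases this number, which stays positive. Thus there are at most $r+1$ jumps. This bounds $|\F|$ and allows us to enumerate $\F$.
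\end{proof}

Our local families live on words. Let $Y$ be a nontrivial finite abelian group, let $D$ and $g$ be positive integers, and put $T=Dg$ and $\Omega=Y^{T+g+1}$. For $z\in\Omega$ and $t\in[T]$ define the \emph{window} and the \emph{increment}
\[
w_t(z)=(z_{t+1},\dots,z_{t+g}),\qquad y_t(z)=z_{t+g+1}-z_t.
\]

\begin{lemma}\label{lem:words}
Let $\mathcal Y$ be a family of subsets of $Y$ in which any two elements lie in at most $r$ common members, where $r\ge1$. Some conditional antimatroid on $\Omega$ with $|\Omega|^{O(Dr)}$ members contains all the sets
\[
\{z\mid w_t(z)=w,\ y_t(z)\in Y'\},\qquad t\in[T],\ w\in Y^g,\ Y'\in\mathcal Y.
\]
For fixed $D$ and $r$ it is computable in time polynomial in $|\Omega|+|\mathcal Y|$.
\end{lemma}
\begin{proof}
Order $Y$ arbitrarily. For each $i\in\{g,2g,\dots,(D+1)g\}$ consider two lexicographic orders on $\Omega$. Both read the word cyclically from position $i$, one forwards and one backwards. A \emph{box} is an intersection of intervals, one in each of these $2D+2$ orders. There are $|\Omega|^{O(D)}$ boxes. Every window contains one of the positions $i$, so each set $\Lambda_{t,w}=\{z\mid w_t(z)=w\}$ is a box. Let $\prec$ be any one of the orders.

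Partition $\Lambda_{t,w}$ according to the value of $y_t$, and equip each part with the chain of its initial segments under $\prec$. Apply Lemma~\ref{lem:glue}, with $r+1$ in place of $r$, to $\Lambda_{t,w}$ and the required sets with this $t$ and $w$. We obtain a conditional antimatroid $\F_{t,w}$ with $|\Omega|^{O(r)}$ members, each of which meets every part in an initial segment. Let $\F$ consist of all sets
\begin{equation}\label{eq:form}
J\cap A_1\cap\dots\cap A_k,\qquad J\text{ a box},\quad k\ge0,\quad A_i\in\F_{t_i,w_i}.
\end{equation}
This family is closed under intersection, and it contains $\emptyset$ and the required sets.

We check (P). Given $A\subsetneq B$ in $\F$, write $A$ as in~\eqref{eq:form}. We may assume $J\subseteq\Lambda_{t_i,w_i}$ for all $i$. Suppose that an interval defining $J$ does not contain $B$. Then it misses the first or the last element of $B$ in its order. This element is not in $A$, and we can remove it by intersecting $B$ with an interval. Otherwise $B\subseteq J$, so some $A_i$ does not contain $B$. Descend in $\F_{t_i,w_i}$ from $\Lambda_{t_i,w_i}$ to $A_i$, one element at a time. The first set that does not contain $B$ meets it in $B\setminus\{x\}$ for some $x\notin A_i$, as required.

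It remains to count. Take a nonempty set~\eqref{eq:form} with $k$ minimal. Two factors with the same $t$ have the same $w$ and could be merged, so the $t_i$ are distinct. Suppose that $t_a<t_b<t_c\le t_a+g$. Membership in $A_a\cap A_c$ fixes all of $z_{t_a+1},\dots,z_{t_c+g}$, and hence fixes $w_{t_b}(z)$ and $y_{t_b}(z)$. Thus $A_a\cap A_c$ lies in a single part of $\Lambda_{t_b,w_b}$. On this part $A_b$ agrees with an interval of $\prec$, so $A_b$ can be absorbed into $J$, a contradiction. Any $g$ consecutive integers therefore include at most two of the $t_i$, and $k\le2D$. This gives the size bound and the algorithm.
\end{proof}

\section{Inapproximability of hull number in partial cubes}\label{sec:hard}
We now show that Observation~\ref{obs:greedy} is best possible.

\begin{theorem}\label{thm:main}
For every $\eps>0$ it is NP-hard to approximate the hull number of a partial cube of isometric dimension $d$ within $(1-\eps)\ln d$.
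\end{theorem}

We reduce from the following promise problem, which is NP-hard by~\cite{DS}. Their theorem gives soundness $(\log\nu)^{-c}$ for any constant $c$.

\begin{quote}
\begin{description}
\item[LABEL COVER:]
\item[Instance:] A bipartite multigraph with edge set $E$, an alphabet $\Sigma$, and a partial map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. The size of the instance is $\nu\ge|E|,|\Sigma|$. A labeling of the vertices by $\Sigma$ \emph{satisfies} $e$ if $\pi_e$ maps the label of its left end to the label of its right end.
\item[Question:] Does some labeling satisfy all edges (yes), or does every labeling satisfy at most a $(\log\nu)^{-3}$ fraction of them (no)?
\end{description}
\end{quote}

Fix an integer $D\ge10$. Implied constants may depend on $D$, and $\nu$ is assumed large. A condition involving an undefined value $\pi_e(\ell)$ is false.

Let $V=E\times[D]$. We regard $(e,j)\in V$ as a copy of the left end of $e$. A \emph{test} consists of edges $e_1,\dots,e_D$ with a common right end, together with copies $v_j\in E\times\{j\}$ of their left ends. Within a test we write $\pi_j=\pi_{e_j}$. There are at most $\nu^{2D}$ tests. In a yes-instance there is a labeling $f:V\to\Sigma$ such that
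\begin{equation}\label{eq:yes}
\pi_1(f(v_1))=\dots=\pi_D(f(v_D))\qquad\text{in every test.}
\end{equation}
For no-instances we use a fractional form of the decoding argument of~\cite{Fe,Mo}.

\begin{lemma}\label{lem:test}
In a no-instance, let $x:V\times\Sigma\to[0,1]$ have sum at most $\lambda|V|$, where $0<\lambda=O(\log\nu)$. Then there is a test whose \emph{weights}
\[
\omega_\sigma=\frac1D\sum_{j=1}^D\min\Bigl(1,\sum_{\ell:\,\pi_j(\ell)=\sigma}x(v_j,\ell)\Bigr),\qquad\sigma\in\Sigma,
\]
are all at most $2/D$ and have sum at most $(1+1/D)\lambda$.
\end{lemma}
\begin{proof}
Choose a random test as follows. Take the right end of a uniform edge, then independent uniform edges $e_j$ at it, and then independent uniform copies $v_j\in E\times\{j\}$ of their left ends. Each $v_j$ is uniform in $E\times\{j\}$. Call the test \emph{light} if $\sum_{j,\ell}x(v_j,\ell)\le(D+1)\lambda$. By Markov's inequality this has probability at least $1/(D+1)$. The weights of a light test have sum at most $(1+1/D)\lambda$.

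Suppose that every light test has some $\omega_\sigma>2/D$. Then two of the $D$ minima defining $\omega_\sigma$ are at least $1/D$. Label each $v\in V$ independently, with probabilities proportional to $x(v,\cdot)$, or arbitrarily if these all vanish. Over the test and this labeling $f$, the probability that $\pi_j(f(v_j))=\pi_{j'}(f(v_{j'}))$ for some $j\ne j'$ is at least
\[
(D+1)^{-1}\bigl(D(D+1)\lambda\bigr)^{-2}>D^2(\log\nu)^{-3}.
\]

Hence there are fixed $f$ and $j\neq j'$ for which this equality has probability more than $(\log\nu)^{-3}$. Give each left vertex the label of a random copy of it in $E\times\{j\}$. Give each right vertex the label $\pi_e(f(v))$, where $e$ is a random edge at it and $v\in E\times\{j'\}$ is a random copy of the left end of $e$; use any label if this is undefined. The expected fraction of satisfied edges exceeds $(\log\nu)^{-3}$, a contradiction.
\end{proof}

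Let $R$ be the largest power of two with $R^5\le\log\nu$, and let $g$ be the least integer with $R^g\ge\nu$. Let $Y$ be the cyclic group of order $R^{40D}$, and put
\[
T=Dg,\qquad L=R^3,\qquad q=|Y|^g=R^{40T},
\]
\[
W=40(D-6)\ln R,\qquad \lambda=(D-8)\ln q.
\]
Then $q$ is a power of two and $\nu^{40D}\le q\le(R\nu)^{40D}$. Both $T$ and $\lambda$ are $O(\log\nu)=O(R^5)$. Moreover,
\begin{equation}\label{eq:budget}
(1+1/D)\lambda\le(D-7)\ln q\le T(W-1).
\end{equation}

As in the splitter method of Naor, Schulman and Srinivasan~\cite{NSS}, we divide $\Sigma$ into blocks small enough for exhaustive search. This takes two lemmas.

\begin{lemma}\label{lem:hash}
One can compute in polynomial time a family $\mathcal H$ of at most $4\nu^2R^{34T}$ maps $\Sigma\to[T]\times[R]$ with the following property. For any weights as in the conclusion of Lemma~\ref{lem:test}, there is $h\in\mathcal H$ such that every $h^{-1}(\{t\}\times[R])$ has weight at most $W$ and every $h^{-1}(t,\rho)$ has weight at most $4/D$.
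\end{lemma}
\begin{proof}
There is an explicit family of at most $4M^2$ maps $[M]\to[M']$ under which any two points collide with probability at most $1/M'$~\cite{CW}. Suppose that the points have weights at most $\mu$, with sum $s$. For some map in the family, the products of the weights of colliding ordered pairs sum to at most $s^2/M'$. The weight $a$ of any fiber then satisfies $a^2\le\mu a+s^2/M'$, so $a\le\mu+s/\sqrt{M'}$.

First hash $\Sigma$ to $[R^{11}]$ in this way. As $s=O(R^5)$, the fibers have weight at most $3/D$. By~\eqref{eq:budget}, we can cut $[R^{11}]$ greedily into $T$ possibly empty intervals of weight at most $W$. Finally hash each interval to $[R]$. The resulting fibers have weight at most $3/D+W/\sqrt R\le4/D$. Let $\mathcal H$ contain the maps given by all choices in these three steps. There are at most $4\nu^2\bigl((R^{11}+1)\,4R^{22}\bigr)^T\le4\nu^2R^{34T}$ of them.
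\end{proof}

\begin{lemma}\label{lem:code}
Let $\Gamma=[D]\times[L]$. One can compute in polynomial time a map $\phi:Y\to\Gamma^R$ such that:
\begin{itemize}
\item[(i)] for $y\neq y'$, the words $\phi(y)$ and $\phi(y')$ agree in fewer than $41D$ positions;
\item[(ii)] if $F_1,\dots,F_R\subseteq\Gamma$ have densities at most $5/D$ that sum to at most $W+1$, then some $y$ satisfies $\phi(y)_\rho\notin F_\rho$ for all $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose the words independently and uniformly. The expected number of triples consisting of two words and a set of $41D$ positions on which they agree is at most $R^{80D}(R/L)^{41D}=o(1)$. A given tuple as in (ii) is avoided by one word with probability at least
\[
\exp\Bigl(-\frac{W+1}{1-5/D}\Bigr)\ge R^{5-40D}.
\]
So the expected number of tuples avoided by no word is at most $2^{DR^4}e^{-R^5}=o(1)$. Now fix the words one at a time, keeping the conditional expectation of the total number of violations below $1$. Trying all words and summing over all possible violations takes time $2^{O(R^4)}$, which is polynomial in $\nu$.
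\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We construct a set cover instance, bound its optimum in both cases, and then complete it to a partial cube.

\medskip\noindent\emph{The set system.}
Identify the set $Y^g$ with the field $\mathbb F_q$ by any bijection. There are at most $4\nu^{2D+2}R^{34T}\le q$ pairs consisting of a test and a map $h\in\mathcal H$. Give them distinct names $\kappa\in\mathbb F_q$. Likewise give the triples $(v,\ell,c)\in V\times\Sigma\times[L]$ distinct names $\xi\in\mathbb F_q$.

A \emph{gadget} consists of a test, a map $h\in\mathcal H$, and two polynomials $p_0,p_1\in\mathbb F_q[X]$ of degree less than $14$. It is determined by the polynomial
\[
P=p_0+X^{14}p_1+\kappa X^{28}.
\]
The ground set $U$ is the disjoint union of one copy of $\Omega=Y^{T+g+1}$ for each gadget. Thus
\begin{equation}\label{eq:size}
|U|\le q^{29}\cdot q^{D+2}=q^{D+31}.
\end{equation}

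The family $\Sc$ has a set $S(v,\ell,c,\alpha,\beta)$ for each triple $(v,\ell,c)$ and all $\alpha,\beta\in\mathbb F_q$. Let $\xi$ be the name of the triple. An element $z$ of a gadget belongs to this set if and only if there are $j,t,\rho$ with $v=v_j$ and $h(\pi_j(\ell))=(t,\rho)$ such that
\begin{equation}\label{eq:member}
\phi(y_t(z))_\rho=(j,c),\qquad\alpha=P(\xi),\qquad\beta=p_1(\xi)+w_t(z).
\end{equation}
Put $k=|V|Lq^2$.

\medskip\noindent\emph{Yes-instances.}
Take $f$ as in~\eqref{eq:yes}, and choose the $k$ sets with $\ell=f(v)$. Consider an element $z$ of a gadget. Let $\sigma$ be the common value in~\eqref{eq:yes} for its test, and put $(t,\rho)=h(\sigma)$ and $(j,c)=\phi(y_t(z))_\rho$. Then $z\in S(v_j,f(v_j),c,\alpha,\beta)$ for the $\alpha$ and $\beta$ given by~\eqref{eq:member}. Hence the chosen sets cover $U$.

\medskip\noindent\emph{No-instances.}
Suppose that at most $\lambda k$ sets are chosen. We find an uncovered element. Let $x(v,\ell)$ be the fraction of the $Lq^2$ triples $(c,\alpha,\beta)$ for which $S(v,\ell,c,\alpha,\beta)$ is chosen. Fix a test by Lemma~\ref{lem:test}, and then $h$ by Lemma~\ref{lem:hash}.

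Choose $p_0$ and $p_1$ uniformly at random. For fixed $w\in\mathbb F_q$, the pairs $(P(\xi),p_1(\xi)+w)$ are uniform in $\mathbb F_q^2$ and $14$-wise independent as $\xi$ varies. For $t\in[T]$, $\rho\in[R]$ and $j\in[D]$, let $Z_{t,w,\rho,j}$ count the pairs $(\ell,c)$ such that
\begin{equation}\label{eq:block}
h(\pi_j(\ell))=(t,\rho)\quad\text{and}\quad S\bigl(v_j,\ell,c,P(\xi),p_1(\xi)+w\bigr)\text{ is chosen},
\end{equation}
where $\xi$ is the name of $(v_j,\ell,c)$. Its mean is $L\mu_{t,\rho,j}$, where
\[
\mu_{t,\rho,j}=\sum_{\ell:\,h(\pi_j(\ell))=(t,\rho)}x(v_j,\ell).
\]

Call $(t,w)$ \emph{bad} if, for some $\rho$ and $j$, we have $\mu_{t,\rho,j}\le1$ and $Z_{t,w,\rho,j}>L\mu_{t,\rho,j}+L/R$. A sum of $14$-wise independent indicators with mean at most $L$ has $14$th central moment $O(L^7)$, see~\cite{BR}. So each such deviation has probability $O(L^7(R/L)^{14})=O(R^{-7})$. The expected number of bad pairs is $O(qTRD\cdot R^{-7})=O(q/R)$. Fix $p_0$ and $p_1$ with fewer than $q$ bad pairs. This determines a gadget.

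Let $(t,w)$ be a pair that is not bad. Let $F_\rho$ be the set of all $(j,c)\in\Gamma$ for which some $\ell$ satisfies~\eqref{eq:block}. The density of $F_\rho$ is at most
\[
\frac1D\sum_{j=1}^D\min(1,\mu_{t,\rho,j})+\frac1R\ \le\sum_{\sigma\in h^{-1}(t,\rho)}\omega_\sigma+\frac1R.
\]
These densities are at most $5/D$ and sum to at most $W+1$. By Lemma~\ref{lem:code}(ii) there is $y(t,w)\in Y$ with $\phi(y(t,w))_\rho\notin F_\rho$ for all $\rho$. For bad pairs put $y(t,w)=0$.

Now choose $z_1,\dots,z_{g+1}$ independently and uniformly, and continue the word by
\[
z_{t+g+1}=z_t+y(t,w_t(z)),\qquad t=1,\dots,T.
\]
The map $(z_t,\dots,z_{t+g})\mapsto(z_{t+1},\dots,z_{t+g+1})$ is a bijection, because $z_t$ can be recovered from its image. Hence every window $w_t(z)$ is uniform in $\mathbb F_q$, and the expected number of $t$ for which $(t,w_t(z))$ is bad is less than $1$. Take a word $z$ with no such $t$. If $z$ lay in a chosen set, then~\eqref{eq:member} would give $t$ and $\rho$ with $\phi(y_t(z))_\rho\in F_\rho$, where $F_\rho$ is formed for $(t,w_t(z))$. This contradicts $y_t(z)=y(t,w_t(z))$. So $z$ is uncovered.

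\medskip\noindent\emph{The partial cube.}
We may assume that $\Sc$ covers $U$, since otherwise the input is recognizably a no-instance. By~\eqref{eq:member}, a member of $\Sc$ meets a gadget either in $\emptyset$ or in a set
\[
\{z\mid w_t(z)=w,\ \phi(y_t(z))_\rho=(j,c)\}.
\]
By Lemma~\ref{lem:code}(i) and Lemma~\ref{lem:words} with $r=41D$, all these sets belong to one conditional antimatroid with $|\Omega|^{O(1)}$ members.

Next consider two elements of different gadgets, with polynomials $P\neq P'$. For each $\xi$, an element lies in at most one set with that name. A set containing both elements requires $P(\xi)=P'(\xi)$. So they lie in at most $28$ common sets. Lemma~\ref{lem:glue}, with the gadgets as parts, yields in polynomial time a completion $\F$ with $|U|^{O(1)}$ members.

By Lemma~\ref{lem:cover}, $G_\F$ is a partial cube of isometric dimension $d=|U|$. Its hull number is at most $k+1$ for a yes-instance and more than $\lambda k$ for a no-instance. By~\eqref{eq:size},
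\[
\lambda\ge\frac{D-8}{D+31}\,\ln d.
\]
Since $k$ tends to infinity with $\nu$, taking $D$ large proves the theorem.
\end{proof}

The bijection used to find $z$ is a round of a Feistel network. Steering a point through a system of nested boxes is also the idea behind the $\eps$-net lower bound of Pach and Tardos~\cite{PT}.

For fixed $D$ the graph $G_\F$ has $d^{O(1)}$ vertices, and every partial cube has more than $d$ vertices. Together with Observation~\ref{obs:greedy} this gives:

\begin{corollary}\label{cor:n}
There is $c>0$ such that it is NP-hard to approximate the hull number of an $n$-vertex partial cube within $c\ln n$. Unless P${}={}$NP, the best polynomial-time ratio is $\Theta(\log n)$.
\end{corollary}

\section{The ratio in terms of the number of vertices}\label{sec:n}
One might expect Corollary~\ref{cor:n} to hold for every $c<1$. Unless P${}={}$NP, it does not.

\begin{theorem}\label{thm:n}
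Let $\eps>0$, and consider partial cubes with $n$ vertices, $n$ sufficiently large.
\begin{itemize}
\item[(i)] A hull set of size at most $(3/4+\eps)\ln n\cdot\hn(G)$ can be found in polynomial time.
\item[(ii)] Unless NP${}\subseteq{}$BPP, the hull number cannot be approximated within $(1/3-\eps)\ln n$ in polynomial time.
\end{itemize}
\end{theorem}

The algorithm rests on the fact that a partial cube cannot split a small set of vertices in too many ways.

\begin{lemma}\label{lem:splits}
Let $X$ be a set of at most $k$ vertices of a partial cube with $m$ edges. The cuts induce $O(k^{1/2}m^{3/4})$ different partitions of $X$ into two nonempty sets.
\end{lemma}
\begin{proof}
Let $N\ge1$ be the number of these partitions, and choose one cut for each. Let $\mathcal C$ consist of the chosen cuts with at most $K=\lfloor2m/N\rfloor$ edges. Then $|\mathcal C|\ge N/2$. It suffices to show $|\mathcal C|=O(k^2K^3)$, for this gives $N^4=O(k^2m^3)$. We use the following fact, which is seen by taking a shortest path.
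\begin{itemize}
\item[$(*)$] If $u$ and $v$ are on opposite sides of a cut $C$, then some edge of $C$ agrees with them in every coordinate in which they agree with each other.
\end{itemize}

Two cuts \emph{cross} if each side of one meets each side of the other. Pairwise noncrossing cuts induce fewer than $2k$ of our partitions, since the parts avoiding a fixed point of $X$ form a laminar family. It is therefore enough to show that each $C\in\mathcal C$ crosses $O(kK^3)$ members of $\mathcal C$.

Call two edges $e,e'\in C$ \emph{neighbors} if no third edge of $C$ agrees with them in every coordinate in which they agree. Such a third edge would be closer to each of $e,e'$ than they are to each other. By induction on the distance, the neighbor graph on $C$ is connected; compare the zone graphs of~\cite{KS}. Take a spanning tree of it, which has fewer than $K$ edges. By $(*)$, a cut crossing $C$ has edges of $C$ on both sides, so it separates two neighbors that are adjacent in the tree. It remains to show that two neighbors $e,e'$ are separated by $O(kK^2)$ members of $\mathcal C$.

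On each side of $C$, take a shortest path from the end of $e$ to the end of $e'$. The two paths use the same cuts. If two cuts occurred in the same order on both, we could choose on each path a vertex between these two cuts. Then $(*)$ would give a third edge of $C$ showing that $e,e'$ are not neighbors. So the orders are opposite.

Let $C_1,\dots,C_s$ be the members of $\mathcal C$ separating $e$ from $e'$, in the order of the first path. Describe every vertex by its word in $\{0,1\}^s$ of the corresponding coordinates, normalized so that $e$ has the word $0^s$. The two paths show that all words $1^i0^{s-i}$ and $0^{s-i}1^i$ occur.

We claim that no word has more than $K^2$ ones between its first and its last zero. Otherwise, take a shortest path from $e$ to a vertex with such a word. By the Erd\H{o}s--Szekeres theorem, it switches on $K+1$ of these ones in increasing or in decreasing order of position. In the increasing case let $i_0$ be the position of the first zero. On the $K+1$ positions the path displays all $K+2$ patterns $1^a0^{K+1-a}$, with a zero at $i_0$. The words $1^i0^{s-i}$ with $i\ge i_0$ display the same patterns with a one at $i_0$. By $(*)$, the cut $C_{i_0}$ has at least $K+2$ edges, a contradiction. In the decreasing case use the last zero and the words $0^{s-i}1^i$.

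Thus every word changes value between consecutive positions at most $2K^2+2$ times. For each $i<s$, the word of some vertex of $X$ changes value between $i$ and $i+1$, because $C_i$ and $C_{i+1}$ induce different partitions. Hence $s-1\le k(2K^2+2)$.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:n}]
(i) Fix a small $\eta>0$. By linear programming, find nonnegative vertex weights of minimum sum $\tau^*$ such that every side has weight at least $1$. Then $2\le\tau^*\le\hn(G)$. Sample $k=\lceil\tau^*\ln^2n\rceil$ vertices independently, with probabilities proportional to the weights, and put $\tau'=(1+\eta)\tau^*$. There are fewer than $2n$ sides. By Chernoff's bound, with probability $1-o(1)$ each of them contains at least $k/\tau'$ sample points, counted with multiplicity. Such a sample can be found deterministically with pessimistic estimators~\cite{Ra}.

An $n$-vertex subgraph of a hypercube has at most $\frac12n\log n$ edges. By Lemma~\ref{lem:splits}, the sides have at most $\tau^*n^{3/4+\eta}$ different intersections with the sample. Hit these greedily by sample points. By averaging, every step hits at least a $1/\tau'$ fraction of those that remain. After $\lceil\tau'(3/4+\eta)\ln n\rceil$ steps at most $\tau^*$ remain, and we hit them one by one. By Lemma~\ref{lem:hit} the result is a hull set, and for small $\eta$ it has the required size.

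\medskip
(ii) We use the tests of Section~\ref{sec:hard} to build a random set system in which two elements share at most one set, in the spirit of~\cite{KAR}. The parameters are now
\[
u=\nu^{3D},\qquad B=u^D,\qquad q=u^4B,\qquad\lambda=\frac{D-2}{D+1}\ln B.
\]
The number of tests, $|V||\Sigma|$ and $(D|\Sigma|)^2$ are all at most $u$. There is a set $S(v,\ell,\alpha)$ for each $(v,\ell,\alpha)\in V\times\Sigma\times[q]$.

For each test we make $4uBq$ independent trials. A trial chooses $j_\sigma\in[D]$ for all $\sigma$, and $\alpha_{j,\ell}\in[q]$ for all $j$ and $\ell$, independently and uniformly. It proposes an element lying in those sets $S(v_j,\ell,\alpha_{j,\ell})$ for which $j=j_{\pi_j(\ell)}$. The element is kept unless it shares two sets with an element kept earlier. For a yes-instance, the $k=|V|q$ sets with $\ell=f(v)$ cover all elements, by~\eqref{eq:yes}.

For a no-instance, fix in advance at most $\lambda k$ indices of sets. Let $x(v,\ell)$ be the fraction of chosen values $\alpha$, and take the test given by Lemma~\ref{lem:test}. In a trial for this test, the choices concerning different $\sigma$ are independent. Those concerning $\sigma$ put the element in a chosen set with probability at most $\omega_\sigma\le2/D$. So the element is uncovered with probability at least
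\[
\prod_\sigma(1-\omega_\sigma)\ge\exp\Bigl(-\frac{(1+1/D)\lambda}{1-2/D}\Bigr)=\frac1B.
\]
Conditioned on this event, the choices for different $\sigma$ are still independent. The element then lies in two given sets with probability at most $q^{-2}(1-2/D)^{-2}\le4/q^2$. Whatever the earlier trials were, it is therefore discarded with conditional probability at most $4u^2Bq\cdot u\cdot4/q^2\le1/2$. Hence the chosen sets cover all kept elements with probability at most $(1-\frac1{2B})^{4uBq}\le e^{-2uq}$. There are at most $2^{uq}$ choices of indices. With probability $1-o(1)$, no $\lambda k$ sets form a cover.

As before, we may assume that every element lies in some set. Apply Lemma~\ref{lem:glue} with singleton parts and $r=1$. By its proof, a member of the completion is determined by at most two jumps, which here are elements of a common set. Two trials share a set with probability at most $u/q$. So the expected number of such pairs is at most $(4u^2Bq)^2u/q=16u^9B^3$. With probability $1-o(1)$, the partial cube of Lemma~\ref{lem:cover} has $n\le u^{10}B^3=B^{3+10/D}$ vertices. For large $D$, the gap between $k+1$ and $\lambda k$ then exceeds $(1/3-\eps)\ln n$.
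\end{proof}

\section{Conclusions}\label{sec:con}
Measured by the isometric dimension, the hull number of a partial cube has the same approximation threshold as general set cover. Measured by the number of vertices, it is easier by a constant factor. We leave the following questions open.
\begin{itemize}
\item What is the best constant in Theorem~\ref{thm:n}? A bound $k\,m^{1/3+o(1)}$ in Lemma~\ref{lem:splits} would give an algorithm matching part (ii).
\item Does Theorem~\ref{thm:n}(ii) hold assuming only P${}\neq{}$NP?
\item Is deciding $\hn(G)\le k$ for $k\le\log n$ LOGSNP-complete on partial cubes, as asked in~\cite{KN}? Proposition~\ref{prop:KN} rules out the embedding proposed there.
\end{itemize}

\end{document}
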